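\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Lefschetz cells of real hyperplane arrangements\\ without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Main}{Theorem}[section]
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Example}[Def]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Up to homotopy, the complexified complement of a real hyperplane
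arrangement is built from a generic hyperplane section by adding one
cell for each chamber that misses the hyperplane. Yoshinaga
characterized and constructed these cells by means of Morse theory.
We derive his theorem from two straight-line homotopies, one in the
real part and one in the imaginary part. The attaching maps come out
as explicit rational maps. We also recover his boundary formula for
local systems and his presentation of the fundamental group.\\
{\bf MSC-class}: 32S22 (Primary) 52C35, 32S50 (Secondary)\\
{\bf Keywords}: Arrangements, Chambers, Attaching maps, Minimality.
\end{abstract}

\section{Introduction}

Let $\M\subset\C^\ell$ be the complement of a hypersurface. By the
affine Lefschetz theorem \cite{HL}, one can recover the homotopy type
of $\M$ from a generic hyperplane section by adding $\ell$-cells. When
the hypersurface is a union of hyperplanes, Dimca--Papadima \cite{DP}
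and Randell \cite{R} showed that exactly $b_\ell(\M)$ cells are added,
so that $\M$ has a minimal CW model. These arguments do not identify
the attaching maps. For arrangements defined over $\R$, this was done
by Yoshinaga \cite{Y}. Our aim is to give a short and elementary proof
of his result, which we now state.

Let $\A$ be a finite set of affine hyperplanes in $V=\R^\ell$,
$\ell\geq1$, and let $\M\subset V+iV$ be its complexified complement.
Let $F=\{f=0\}$ be a generic real hyperplane and put
$\M_F=\M\cap F_\C$. Write $\ch_F$ for the set of chambers disjoint
from $F$, and $Z\subset\M$ for their union. A {\it cell dual to}
$C\in\ch_F$ is a continuous map
$\sigma:(D^\ell,S^{\ell-1})\to(\M,\M_F)$ such that
\begin{itemize}
\item $\sigma(0)\in C$ and $\sigma^{-1}(Z)=\{0\}$;
\item $\sigma$ is differentiable at $0$ and transversal to $C$ there,
that is, the derivative $L$ of $\Imag\sigma$ at $0$ is invertible.
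\end{itemize}
The cell is {\it positive} if $\det L>0$. This can always be arranged
by reflecting the disk.

\begin{Main}[{cf.\ \cite[Theorem 4.3.1 and \S5]{Y}}]
\label{thm:main}
\hfill
\begin{itemize}
\item[{\rm(i)}] Choose any dual cell $\sigma_C$ for each $C\in\ch_F$.
Then the map
$$
g:\ \M_F\cup_{(\partial\sigma_C)}\coprod_{C\in\ch_F}D^\ell
\longrightarrow\M
$$
given by the inclusion and the $\sigma_C$ is a homotopy equivalence.
\item[{\rm(ii)}] Any two positive cells dual to the same chamber have
homotopic attaching maps $S^{\ell-1}\to\M_F$.
\item[{\rm(iii)}] Every point $p\in C\in\ch_F$ is the center of a
positive dual cell with attaching map
$$
u\longmapsto y+i\bigl(u-f(u)\,\eta(y)\bigr),
\qquad y=p-f(p)\,\xi(u).
$$
Here $f$ is taken as the last coordinate, and $\xi,\eta$ are the
rational maps {\rm(\ref{eq:fields})}.
\end{itemize}
\end{Main}

The proof in \cite{Y} uses a nonproper Morse function. It relies on
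the solution of Varchenko's conjecture to control the critical points,
modifies the gradient near the locus of indeterminacy, and identifies
the chambers in $\ch_F$ with the stable manifolds. A dual cell is then
glued from four pieces with the help of a flow on a cylinder. The
survey \cite[\S6.4]{Y2} also follows the Morse-theoretic route. Both
the unstable cells and the glued cells of \cite{Y} are dual cells, so
(i) and (ii) apply to them. (The Morse theory of \cite[\S4]{Y} also
makes sense for arrangements that are not real. No cells are
constructed there in that case, and we do not consider it.)

Minimal complexes have also been obtained by discrete Morse theory on
the Salvetti complex, by Salvetti--Settepanella \cite{SS}, Delucchi
\cite{D} and Lofano--Paolini \cite{LP}. These works use Salvetti's
theorem, Forman's theory and a suitable ordering of faces or chambers.
They describe the cells by an acyclic matching rather than by
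transversality in $\M$.

The closest predecessor of our argument is due to Sugawara and
Yoshinaga \cite[\S4]{SY}. For $\ell=2$, with all intersection points on
one side of $F$, they replace the gradient flow by a piecewise linear
retraction, and they note that one may slide the real part of a point
along its imaginary part. Straight-line homotopies in $\M$ also appear
in Ito--Yoshinaga \cite{IY}, and moving the imaginary part over a fixed
real part underlies Proudfoot's model \cite{P}. Our contribution is the
pair of vector fields $\xi,\eta$ and the resulting explicit deformation,
which works for every $\ell$ and every generic $F$. The only result
quoted in the proof of Theorem \ref{thm:main} is the gluing lemma for
homotopy equivalences.

In \S\ref{sec:real} we define $\xi$ and $\eta$ and deform
$\M\setminus Z$ into $\M_F$. Theorem \ref{thm:main} follows in
\S\ref{sec:cells}. The rest of the paper recovers the consequences
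drawn in \cite{Y}. In \S\ref{sec:twist} we compute the twisted boundary
map, and deduce that the number of cells is $b_\ell(\M)$. The appendix
\S\ref{sec:app} treats the fundamental group and the diffeomorphism
type of $\M\setminus Z$.

\section{Complexified real arrangements}
\label{sec:real}

\subsection{Notation}

For $H\in\A$ fix a real affine equation $\alpha_H$, with linear part
$a_H$. For $x,v\in V$ we have $\alpha_H(x+iv)=\alpha_H(x)+ia_H(v)$, so
\begin{equation}
\label{eq:M}
x+iv\in\M\iff(\alpha_H(x),a_H(v))\neq(0,0)\ \text{ for all }H\in\A.
\end{equation}
In particular each chamber $C$ is closed in $\M$ and has the convex
open neighborhood $C+iV\subset\M$. These neighborhoods are pairwise
disjoint.

A {\it flat} is a nonempty intersection of members of $\A$, including
$V$ itself. The hyperplane $F$ is {\it generic} if it contains no flat
of dimension $0$ and meets every other flat $X$ in a hyperplane of $X$.
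We take coordinates with $f=x_\ell$, so that $F$ is a linear subspace.
We do not assume that $\A$ is essential.

\subsection{Two vector fields}

\begin{Lemma}
\label{lem:fields}
There are bounded smooth maps $\xi:V\setminus\{0\}\to V$ and
$\eta:F\to V$ such that $f\circ\xi=1$, $f\circ\eta=1$, and for all
$H\in\A$,
$$
a_H(v)=0\ \Rightarrow\ a_H(\xi(v))=0,\qquad
\alpha_H(x)=0\ \Rightarrow\ a_H(\eta(x))=0.
$$
\end{Lemma}

\pf
For each flat $X$ of positive dimension, genericity provides a vector
$e_X$ parallel to $X$ with $f(e_X)=1$. For $t=(t_H)\in\R^\A$ put
$$
m_X(t)=\prod_{H:\ a_H(e_X)\neq0}t_H^2,\qquad
E(t)=\frac{\sum_X m_X(t)\,e_X}{\sum_X m_X(t)},
$$
and define
\begin{equation}
\label{eq:fields}
\xi(v)=E\bigl((a_H(v))_H\bigr),\qquad
\eta(x)=E\bigl((\alpha_H(x))_H\bigr).
\end{equation}
Where it is defined, $E(t)$ is a convex combination of the $e_X$. If
$t_H=0$, only vectors with $a_H(e_X)=0$ have nonzero weight. So it
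remains to see that the denominators do not vanish. For this we need a
flat $X$ of positive dimension that is parallel to every $H$ with
$t_H=0$.

For $\eta(x)$, intersect all the hyperplanes through $x$. This flat
meets $F$, so it is not a point. For $\xi(v)$, choose a maximal
linearly independent family among the forms $a_H$ vanishing at $v$.
The corresponding hyperplanes intersect in a flat whose direction is
$\bigcap_{a_H(v)=0}\ker a_H$, and this contains $v\neq0$.
\eop

\subsection{Removing the chambers}

Put $\M^\circ=\M\setminus Z$ and $N=\{x+iv\in\M\mid x\in F\}$. Then
$\M_F\subset N\subset\M^\circ$.

\begin{Prop}
\label{prop:retract}
The inclusion $\M_F\hookrightarrow\M^\circ$ is a homotopy equivalence.
\end{Prop}

\pf
First we move the imaginary part. On $N$ consider
\begin{equation}
\label{eq:shear}
x+iv\longmapsto x+i\bigl(v-tf(v)\,\eta(x)\bigr),\qquad 0\leq t\leq1.
\end{equation}
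If $\alpha_H(x)=0$, this does not change $a_H(v)$. By (\ref{eq:M}) it
stays in $N$, and it is a deformation retraction of $N$ onto $\M_F$.

Next we move the real part. Let $\Omega$ be the union of the chambers
that meet $F$. Choose a point of $F$ in each of them, and for
$x\in\Omega$ let $q(x)$ be the chosen point in the chamber of $x$. Put
$d(x)=\prod_H|\alpha_H(x)|$ on $\Omega$ and $d(x)=0$ elsewhere. Then
$d$ is continuous, and $|v|+d(x)>0$ for $x+iv\in\M^\circ$. For such a
point set
$$
x'=\frac{|v|\,\bigl(x-f(x)\,\xi(v)\bigr)+d(x)\,q(x)}{|v|+d(x)}\ \in F,
$$
omitting a term if its weight is zero. Since $\xi$ and $q$ are bounded,
$x'$ depends continuously on $x+iv$. We claim that the segment
\begin{equation}
\label{eq:slide}
(1-t)x+tx'+iv,\qquad 0\leq t\leq1,
\end{equation}
lies in $\M^\circ$. If $v=0$, it joins $x$ to $q(x)$ inside a chamber
of $\Omega$. If $v\neq0$, it misses $Z$, and we need only check
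(\ref{eq:M}) for those $H$ with $a_H(v)=0$. For such $H$ we have
$$
\alpha_H\bigl(x-f(x)\xi(v)\bigr)=\alpha_H(x)\neq0,
$$
and $\alpha_H(q(x))$ has the same sign when $x\in\Omega$. So $\alpha_H$
has no zero on $[x,x']$, which proves the claim.

The homotopy (\ref{eq:slide}) deforms $\M^\circ$ into $N$ and keeps $N$
inside $N$. Hence $N\hookrightarrow\M^\circ$ is a homotopy equivalence
as well.
\eop

\section{The cells}
\label{sec:cells}

\subsection{Homotopy types of dual cells}

We use the following standard gluing lemma; see \cite{tD} or
\cite[Propositions 4G.1 and 4G.2]{H}.

\begin{Lemma}
\label{lem:glue}
Let $g:K\to Y$ be a map of paracompact Hausdorff spaces, with open
covers $K=K_1\cup K_2$ and $Y=Y_1\cup Y_2$. If $g$ restricts to
homotopy equivalences $K_1\to Y_1$, $K_2\to Y_2$ and
$K_1\cap K_2\to Y_1\cap Y_2$, then $g$ is a homotopy equivalence.
\end{Lemma}

\noindent{\bf Proof of Theorem \ref{thm:main} (i) and (ii). }
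Let $\sigma$ be dual to $C$. For small $r>0$ and $0<|v|\leq r$ we have
$\sigma(v)\in C+iV$ and $|\Imag\sigma(v)-Lv|<|Lv|$. On this punctured
ball, linear interpolation therefore gives a homotopy
\begin{equation}
\label{eq:linear}
\sigma(v)\ \simeq\ \sigma(0)+iLv\qquad\text{in }\ C+i(V\setminus\{0\}).
\end{equation}

(i) The source $K$ of $g$ is normal and $\sigma$-compact, hence
paracompact. Let $K_1$ be the complement of the centers of the disks,
and let $K_2$ be the union of the open balls of a small radius $r$
about the centers. Cover $\M$ by $Y_1=\M^\circ$ and $Y_2=Z+iV$. Then
$g(K_j)\subset Y_j$.

The space $K_1$ deformation retracts radially onto $\M_F$, so
$K_1\to Y_1$ is a homotopy equivalence by Proposition
\ref{prop:retract}. Both $K_2$ and $Y_2$ have one convex component for
each $C\in\ch_F$, so $K_2\to Y_2$ is a homotopy equivalence. Finally
$Y_1\cap Y_2=Z+i(V\setminus\{0\})$, so $K_1\cap K_2\to Y_1\cap Y_2$ is
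a homotopy equivalence by (\ref{eq:linear}). Now apply Lemma
\ref{lem:glue}.

(ii) Fix $p\in C$ and let $\sigma$ be positive. Shrinking the sphere
and using (\ref{eq:linear}), we see that $\partial\sigma$ is homotopic
in $\M^\circ$ to $u\mapsto\sigma(0)+irLu$. As $C$ and $GL^+(\ell,\R)$
are connected, this is homotopic in $\M^\circ$ to $u\mapsto p+iu$,
which does not depend on $\sigma$. By Proposition \ref{prop:retract},
maps into $\M_F$ that are homotopic in $\M^\circ$ are homotopic in
$\M_F$.
\eop

\subsection{Construction of the cells}
\label{subsec:const}

\noindent{\bf Proof of Theorem \ref{thm:main} (iii). }
For $u\in S^{\ell-1}$ put
$$
y=p-f(p)\,\xi(u)\in F,\qquad w=u-f(u)\,\eta(y)\in F.
$$
Let $\sigma_C$ map the three thirds of the radius $[0,u]$ affinely onto
the three segments of the broken line
\begin{equation}
\label{eq:cell}
p\ \longrightarrow\ p+iu\ \longrightarrow\ y+iu\ \longrightarrow\ y+iw.
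\end{equation}
This defines a continuous map on $D^\ell$. The first segment lies in
$C+iV$ and meets $Z$ only at $p$. On the second, the imaginary part is
$u\neq0$, and if $a_H(u)=0$ then $\alpha_H$ is constantly
$\alpha_H(p)\neq0$. So this segment lies in $\M^\circ$. The third is a
track of (\ref{eq:shear}), so it lies in $N$ and ends in $\M_F$. Near
the origin $\sigma_C(v)=p+3iv$. Thus $\sigma_C$ is a positive cell dual
to $C$, with attaching map $u\mapsto y+iw$.
\eop

This completes the proof of Theorem \ref{thm:main}.

\begin{Example}\normalfont
Take the lines $x_2=\pm x_1+\frac12$ and $p=(0,1)$, as in
\cite[\S5.2]{Y}. The two vectors $e_X=(\pm1,1)$ already suffice in
(\ref{eq:fields}). They give
$\xi(\cos\theta,\sin\theta)=(\sin2\theta,1)$ and
$\eta(s,0)=(-4s/(1+4s^2),1)$. The attaching map is the loop
$$
\theta\longmapsto-\sin2\theta+
i\Bigl(\cos\theta-\frac{4\sin\theta\sin2\theta}{1+4\sin^22\theta}\Bigr)
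$$
in $\C\setminus\{\pm\frac12\}$. During the four quadrants of $\theta$
it goes around $-\frac12,\frac12,-\frac12,\frac12$ with signs
$+,-,-,+$. So it is the commutator that attaches the top cell of a
torus.
\end{Example}

\section{Twisted minimal chain complexes}
\label{sec:twist}

The definitions in this section are those of \cite[\S3.3 and \S6]{Y}.
The idea of computing the boundary on two polar caps of the attaching
sphere also comes from there.

\subsection{Flags and local systems}

Let $\F^0\subset\cdots\subset\F^\ell=V$ be an oriented flag of affine
subspaces in which each $\F^{k-1}$ is a generic hyperplane for the
arrangement $\A\cap\F^k$. Choose coordinates so that
$\F^k=\R^k\times\{0\}$ with its standard orientation. Put
$\F^{-1}=\emptyset$ and $\M^k=\M\cap\F^k_\C$. Let $\ch_k$ be the set of
chambers that meet $\F^k$ but not $\F^{k-1}$. For $C\in\ch_k$ with
$k\geq1$, let $\sign(C)$ be the sign of $x_k$ on $C\cap\F^k$, and let
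$\sigma_C$ be a positive cell in $\M^k$ dual to $C\cap\F^k$. For $k=0$
the cell is the point $\F^0$.

Let $\calL$ be a local system on $\M$. Write $\calL(C)$ for its
sections over $C$, or equivalently over $C+iV$. Proposition
\ref{prop:retract} and excision give
\begin{equation}
\label{eq:exc}
H_*(\M^k,\M^{k-1};\calL)\cong\bigoplus_{C\in\ch_k}
H_*\bigl((C\cap\F^k)\times(\R^k,\R^k\setminus\{0\});\calL(C)\bigr),
\end{equation}
where the factor $\R^k$ is the imaginary part. This group vanishes
outside degree $k$, and in degree $k$ it is
$$
\calC_k=\bigoplus_{C\in\ch_k}\calL(C)\otimes[\sigma_C].
$$
As for cellular homology, the boundary maps $\partial$ of the triples
$(\M^k,\M^{k-1},\M^{k-2})$ make $\calC_\bullet$ a complex that computes
$H_*(\M;\calL)$.

Let $p\in C$ and $x\in C'$ be points of distinct chambers. The point
$p+z(x-p)$ lies in $\M$ for every nonreal $z$. Let
$$
P^\pm(C,C'):\calL(C)\longrightarrow\calL(C')
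$$
be parallel transport from $z=0$ to $z=1$ through the half-plane
$\pm\Imag z>0$. It does not depend on $p$ and $x$, because chambers are
convex. For general $p$ and $x$, the upper path crosses each separating
hyperplane once, with imaginary part pointing forward. Thus $P^+(C,C')$
is the transport along a minimal gallery used in \cite{Y}, and
$P^-(C,C')=P^+(C',C)^{-1}$. Put $\Delta(C,C')=P^+(C,C')-P^-(C,C')$.

\subsection{The degree map}

Let $C\in\ch_k$ and $C'\in\ch_{k-1}$. Take a closed ball
$B\subset\F^{k-1}$ whose interior meets every chamber of
$\A\cap\F^{k-1}$, and put $Q=\overline{C'}\cap B$. A continuous vector
field $U:\partial Q\to\R^{k-1}$ is {\it directed to $C$} if it points
strictly into $B$ at points of $\partial B$, and strictly to the side
of $H$ containing $C$ at points of any $H\in\A$.

\begin{Def}\normalfont
For such a field, $\deg(C,C')$ is the degree of
$U/|U|:\partial Q\to S^{k-2}$. Equivalently, it is the Brouwer degree
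over $0$ of any extension of $U$ to $Q$. For $k=1$, where $Q$ is a
point, we take it to be $1$.\footnote{The example in \cite[\S6.5]{Y}
corresponds to the value $-1$ for $k=1$. This only changes the sign of
the generator of $\calC_0$.}
\end{Def}

We check that this is well defined. Directed fields have no zeros and
form a convex set, so the choice of $U$ does not matter. For each
$x\in\F^{k-1}$, genericity gives a chamber of $\A\cap\F^{k-1}$ that
lies on the side of $C$ of every $H\ni x$. A point $b$ of this chamber
in $\operatorname{int}B$ then has the same property for all points near
$x$. A partition of unity gives a continuous choice
$b:\F^{k-1}\to\operatorname{int}B$. The field $b(x)-x$ is directed to
$C$ for $B$ and for every ball containing $B$, and all its zeros lie in
$\operatorname{int}B$. So directed fields exist, and the choice of $B$
does not matter either.

\subsection{The boundary map}

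\begin{Thm}[{\cite[Theorem 6.4.1]{Y}}]
\label{thm:boundary}
For $C\in\ch_k$ with $k\geq1$ and $a\in\calL(C)$,
$$
\partial(a\otimes[\sigma_C])=-\sign(C)\sum_{C'\in\ch_{k-1}}
\deg(C,C')\,\Delta(C,C')(a)\otimes[\sigma_{C'}].
$$
\end{Thm}

\pf
Restricting to $\F^k$, we may assume $k=\ell$ and $F=\F^{\ell-1}$. Fix
$p\in C$ and a small $\delta>0$ with $\delta\sup|\eta|<1$. On the unit
sphere replace $\xi(u)$ by
$$
s\,u+(1-sf(u))\,\xi(u),\qquad s=\frac{f(u)}{\max(f(u)^2,\delta^2)}.
$$
This map is continuous and satisfies the identities of Lemma
\ref{lem:fields}, which is all that \S\ref{subsec:const} used. It
equals $u/f(u)$ where $|f(u)|\geq\delta$. We compute with the resulting
cell, whose attaching map we call $\beta$.

If $|f(u)|\leq\delta$, then $\Imag\beta(u)=u-f(u)\eta(y)\neq0$, so
$\beta(u)$ lies in no chamber. The two caps $|f(u)|\geq\delta$ are
parametrized by the ball $B=\{x\in F\mid |p-x|\leq|f(p)|/\delta\}$
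through $u_\pm(x)=\pm(p-x)/|p-x|$. At $u_\pm(x)$ we have $y=x$, and
hence
\begin{equation}
\label{eq:caps}
\beta(u_\pm(x))=x\pm i\,\frac{U(x)}{|p-x|},\qquad
U(x)=p-x-f(p)\,\eta(x).
\end{equation}
If $x\in H$, then $a_H(U(x))=\alpha_H(p)$. Also $U(x)+x$ is bounded, so
for small $\delta$ the field $U$ points inward on $\partial B$. Thus
$U$ is directed to $C$.

Let $C'\in\ch_{\ell-1}$. The two open sets
$W_\pm=u_\pm(C'\cap\operatorname{int}B)$ cover $\beta^{-1}(C')$ and are
mapped into $C'+iV$. By (\ref{eq:exc}), the coefficient of
$[\sigma_{C'}]$ is a sum of two terms. Each is the degree over $0$ of
$\Imag\beta:W_\pm\to F$, multiplied by the transport of $a$ along the
cell from its center to $W_\pm$.

We first compute the degrees. Orient the sphere with the outward normal
first, and let $e_1,\ldots,e_{\ell-1}$ be the standard basis of $F$.
The orientation sign of $u_\pm$ is
\begin{equation}
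\label{eq:ori}
\sign\det\bigl(\pm(p-x),\mp e_1,\ldots,\mp e_{\ell-1}\bigr)
=(\pm1)^\ell\sign(C).
\end{equation}
On $C'\cap\operatorname{int}B$ the field $\pm U$ has degree
$(\pm1)^{\ell-1}\deg(C,C')$. So $\Imag\beta$ has degree
$\pm\sign(C)\deg(C,C')$ on $W_\pm$.

The transport follows the broken line (\ref{eq:cell}) with
$u=u_\pm(x)$ and $y=x$. Its last segment lies in $C'+iV$, so we may use
$p\to p+iu\to x+iu\to x$ instead. This path lies in the complex line
$p+z(x-p)$. It passes through $\Imag z<0$ for $u_+$ and through
$\Imag z>0$ for $u_-$. The coefficient of $[\sigma_{C'}]$ is therefore
$$
\sign(C)\deg(C,C')\bigl(P^-(C,C')-P^+(C,C')\bigr)(a),
$$
as asserted.
\eop

\begin{Cor}
We have $|\ch_k|=b_k(\M)$ for all $k$. In particular the number of
cells in Theorem \ref{thm:main} is $b_\ell(\M)$, and $\M$ has the
homotopy type of a minimal CW-complex.
\end{Cor}

\pf
For constant coefficients $\Delta=0$, so $\partial=0$. Every generic
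$F$ extends to a generic flag. Applying Theorem \ref{thm:main} along
the flag gives a CW model with $|\ch_k|$ cells of dimension $k$.
\eop

\section{Appendix}
\label{sec:app}

Two further statements of \cite{Y} follow from the same constructions.
Neither is used above.

\subsection{The fundamental group}

Let $\ell=2$, and number $\ch_1=\{C_1,\ldots,C_n\}$ along the oriented
line $F=\F^1$. Removing the intervals $C_j\cap F$ from $\M_F$ leaves a
simply connected domain. So $\pi_1(\M_F,\F^0)$ is free on loops
$\gamma_1,\ldots,\gamma_n$, where $\gamma_j$ crosses $C_j\cap F$ once
upward and crosses none of the other removed intervals.

\begin{Thm}[{\cite[\S7]{Y}}]
The group $\pi_1(\M)$ is presented by the generators $\gamma_j$ and,
for each $C\in\ch_2$, the relation
$$
\gamma_1^{d_1}\cdots\gamma_n^{d_n}\,
\gamma_1^{-d_1}\cdots\gamma_n^{-d_n}=1,\qquad d_j=\deg(C,C_j).
$$
\end{Thm}

\pf
The loop $\beta$ meets the real line only on the two caps. By
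(\ref{eq:ori}) we may orient it so that $x$ increases on both. By
(\ref{eq:caps}), each cap passes $C_1,\ldots,C_n$ in this order, and
its net number of upward crossings of $C_j$ is $\pm d_j$. So $\beta$ is
conjugate to the stated word. Now apply Theorem \ref{thm:main} and van
Kampen's theorem.
\eop

\subsection{A product decomposition}

\begin{Prop}[{\cite[Corollary 5.1.5]{Y}}]
The manifold $\M^\circ$ is diffeomorphic to $\M_F\times\R^2$.
\end{Prop}

\pf
The map $(x+iw,t)\mapsto x+i(w+t\eta(x))$ is a diffeomorphism
$\M_F\times\R\to N$. It remains to show that
$\M^\circ\cong N\times\R$.

On a chamber $C\subset\Omega$, the function
$h=|x|^2-\sum_H\log|\alpha_H|$ has positive definite Hessian. It stays
proper and bounded below after adding any linear form. Minimizing on
the slices where $f$ is constant shows that
$$
(\partial_1h,\ldots,\partial_{\ell-1}h,f):
C\longrightarrow\R^{\ell-1}\times f(C)
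$$
is a diffeomorphism. Pulling back the last coordinate field gives a
field $\zeta$ on $\Omega$ with $f(\zeta)=1$, all of whose trajectories
meet $F$.

Multiply $\zeta$ and $\xi$ by positive smooth functions that decay fast
enough for the products to extend by zero to bounded smooth fields
$\tilde\zeta,\tilde\xi$ on $V$. Consider the complete flow on $V+iV$
given by
$$
\dot x=\tilde\zeta(x)+\tilde\xi(v),\qquad\dot v=0.
$$
It is tangent to every $H_\C$ and fixes $Z$, so it preserves
$\M^\circ$. On $\M^\circ$ we have $f(\dot x)>0$. Every trajectory in
$\M^\circ$ meets $N$: for $v\neq0$ because
$f(\dot x)\geq f(\tilde\xi(v))>0$, and for $v=0$ by the choice of
$\zeta$. It does so once and transversally. Hence the flow defines a
diffeomorphism $N\times\R\to\M^\circ$.
\eop

\end{document}
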